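\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cm}{\mathrm{cm}}

\begin{document}

\title{Compatible matchings of labeled point sets: \\ the exponent $1/\ell$ is asymptotically optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Consider $\ell$ sets of $n$ points in general position in the plane, labeled by the same $n$ labels.
A matching of the labels is \textit{compatible} if its straight-line drawing is non-crossing on each of the sets.
Aichholzer et al.\ proved that there is always a compatible matching with $\Omega(n^{1/\ell})$ edges,
and that for random labelings there is none with more than $O(n^{2/(\ell+1)})$ edges.
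We show that the first exponent is asymptotically the correct one.
For each $\ell \geq 2$ we construct $\ell$ labeled point sets whose compatible matchings have
$O(\ell \, n^{1/(\ell-2+\varphi)})$ edges, where $\varphi$ is the golden ratio.
This improves the upper bound for every fixed $\ell$; for two sets it gives $O(n^{0.619})$ instead of $O(n^{2/3})$.
It also determines, up to an additive $1$, how many point sets are needed
to bring the size of all compatible matchings down to $n^{\varepsilon}$.
\end{abstract}

\section{Introduction}\label{sec:intro}
\subsection{Basic definitions and main results}\label{sec:results}

Let $V$ be a set of $n$ \textit{labels}.
A \textit{labeled point set} on $V$ assigns to the labels $n$ distinct points of the plane, no three of them collinear.
An \textit{edge} is a pair of distinct labels, and a \textit{matching} is a set of pairwise disjoint edges
(it need not cover $V$).
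The \textit{size} of a matching is the number of its edges.
A labeled point set $P$ turns each edge into a straight segment,
and a matching is \textit{plane on $P$} if no two of its segments cross.
It is \textit{compatible} with the labeled point sets $P_1, \dots, P_\ell$ on $V$ if it is plane on each of them.

Denote by $\cm_\ell(n)$ the largest $m$ such that any $\ell$ labeled point sets on $n$ labels
have a compatible matching of size $m$.
Clearly, $\cm_1(n) = \lfloor n/2 \rfloor$, and $\cm_\ell(n)$ is non-increasing in $\ell$.
Aichholzer, Arroyo, Mas\'arov\'a, Parada, Perz, Pilz, Tkadlec and Vogtenhuber~\cite{compatible} proved that
\begin{equation}\label{eq:known}
\left\lfloor (n/3)^{1/\ell} \right\rfloor \ \leq \ \cm_\ell(n) \ < \ 125 \, n^{2/(\ell+1)}.
\end{equation}
(They state the lower bound as follows: if $n \geq m^\ell + 2m - 1$,
then every maximal compatible matching has at least $m$ edges.)
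For large $\ell$, the upper bound is almost the square of the lower bound.
To our knowledge, neither exponent has been improved for any $\ell \geq 2$.

\textit{From now on, $\varphi = \frac{1+\sqrt{5}}{2} \approx 1.618$.}
Our main result is the following theorem.

\begin{theorem}\label{thm:main}
For each $\ell \geq 2$ and each $n \geq 1$, there are $\ell$ labeled point sets on $n$ labels,
all but one of them in convex position, such that every compatible matching has size at most
\[ (4\ell + 328) \cdot n^{1/(\ell-2+\varphi)}. \]
\end{theorem}

The construction is deterministic, and we have not tried to optimize the constants.
The exponents are compared in Table~\ref{tab:exponents}.

\renewcommand{\arraystretch}{1.4}
\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c||c|}
\hline
$\ell$ & $2$ & $3$ & $4$ & $5$ & $10$ & General formula \\ \hline \hline
Lower bound~\cite{compatible} & $0.500$ & $0.333$ & $0.250$ & $0.200$ & $0.100$ & $1/\ell$ \\ \hline
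Upper bound, Theorem~\ref{thm:main} & $0.618$ & $0.382$ & $0.276$ & $0.217$ & $0.104$ & $1/(\ell-2+\varphi)$ \\ \hline
Upper bound~\cite{compatible} & $0.667$ & $0.500$ & $0.400$ & $0.333$ & $0.182$ & $2/(\ell+1)$ \\ \hline
\end{tabular}
\caption{The exponents of $n$ in the bounds on $\cm_\ell(n)$, rounded to three digits.}
\label{tab:exponents}
\end{table}
\renewcommand{\arraystretch}{1}

The new exponent is $1/\ell + O(1/\ell^2)$.
Thus, as $\ell$ grows, the gap in~\eqref{eq:known} closes on the side of the lower bound.

\begin{theorem}\label{thm:asymptotic}
If $\ell \to \infty$ and $\ell \log \ell = o(\log n)$, then $\cm_\ell(n) = n^{(1+o(1))/\ell}$.
\end{theorem}

One can also fix the size of the matchings and ask for the number of point sets.
For $0 < \varepsilon < 1$, let $L(n, \varepsilon)$ be the least $\ell$ such that $\cm_\ell(n) \leq n^{\varepsilon}$.
For large $n$, the bounds~\eqref{eq:known} place this number between $1/\varepsilon$ and $2/\varepsilon$.

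\begin{theorem}\label{thm:number}
Let $0 < \varepsilon < 1$, and let $n$ be sufficiently large.
\begin{enumerate}
\item $L(n, \varepsilon)$ is either $\lceil 1/\varepsilon \rceil$ or $\lceil 1/\varepsilon \rceil + 1$.
\item If the fractional part of $1/\varepsilon$ lies strictly between $0$ and $\varphi - 1$,
then $L(n, \varepsilon) = \lceil 1/\varepsilon \rceil$.
\end{enumerate}
\end{theorem}

Two questions are not settled here.
For a \textbf{fixed} $\ell$, a gap remains between the exponents $1/\ell$ and $1/(\ell-2+\varphi)$.
And one of our point sets is not in convex position,
so we do not improve the bounds for the case where \textbf{all} the sets are convex.

\subsection{Background and motivation}\label{sec:background}

Drawing one graph without crossings on several point sets is a basic task in morphing and in cartography.
Saalfeld~\cite{saalfeld} observed that two labeled point sets need not have a common triangulation.
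If Steiner points may be added, then quadratically many of them suffice,
and this many are sometimes needed~\cite{aronov, pach}.
If instead the labels may be chosen freely, then the \textit{Compatible Triangulation Conjecture}~\cite{towards}
asserts that two sets of equal size, with equally many extreme points, always have a common triangulation.

When the labels are prescribed and no points may be added, one has to look for sparser graphs.
Hui and Schaefer~\cite{hui} proved that it is NP-hard to decide whether two labeled point sets
have a common non-crossing spanning path.
Matchings were first studied in~\cite{compatible}.
(The term ``compatible matchings'' is also used for two matchings of \textit{one} point set
whose union is non-crossing~\cite{geometric}. That is a different notion.)

The upper bound in~\eqref{eq:known} is proven by counting labelings, and it holds for any given $\ell$ point sets.
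The explicit example for two convex sets in~\cite{compatible} has a compatible matching of size $2n/5$.
The same paper shows that $\Theta(\log n)$ labelings of a set of $n \geq 5$ points are necessary and sufficient
to make every compatible matching a single edge.
Theorem~\ref{thm:number} answers the corresponding question for matchings of polynomial size,
when the point sets may be chosen together with their labelings.

The ingredients of our construction have been used before.
Replacing points by small flattened copies of a point set goes back to Erd\H{o}s and Szekeres~\cite{es2};
see~\cite{crossing} for a recent use of such replacements in a problem on crossings.
Different lexicographic orders of one grid give the extremal examples for monotone subsequences~\cite{es1}
and for common subsequences of permutations~\cite{beame}.
Crossings are forced by reversing blocks of labels in~\cite[Section~4]{compatible},
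at the price of polylogarithmically many convex sets.
The new point is that a single non-convex set has the effect of such a reversal for all pairs of blocks at once.
The only result from the literature that our proofs rely on,
apart from the bound on the number of edges of an outerplanar graph, is the lower bound in~\eqref{eq:known}.

\subsection{Outline of the paper}\label{sec:plan}

In Section~\ref{sec:definitions} we introduce two kinds of labeled point sets: convex sets and \textit{towers}.
In a convex set, non-crossing edges between two groups of points reverse the order of their ends.
In a tower, they preserve it.
Thus, if the same two groups appear in a convex set and in a tower, a compatible matching has at most one edge between them.

In Section~\ref{sec:construction} we combine one tower with $\ell-1$ convex sets,
and we bound the size of a compatible matching by counting the pairs of groups that it joins.
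In Section~\ref{sec:parameters} we choose the parameters of the construction
and prove Theorems~\ref{thm:main}, \ref{thm:asymptotic} and~\ref{thm:number}.
Section~\ref{sec:conc} contains a consequence for other graphs and some open problems.

\section{Further definitions and basic results}\label{sec:definitions}

We write $[t] = \{1, \dots, t\}$.
A product of linearly ordered sets is ordered \textit{lexicographically}:
two tuples are compared in the first coordinate in which they differ.
An empty product has exactly one element.

\subsection{Convex sets and arcs}\label{sec:convex}

Two pairs of elements of a linearly ordered set \textit{alternate}
if they can be written as $\{a,c\}$ and $\{b,d\}$ with $a \prec b \prec c \prec d$.
A family of pairs without two alternating members is the edge set of an outerplanar graph.
This gives the following well-known bound.

\begin{observation}\label{thm:outerplanar}
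If no two members of a family of pairs from a linearly ordered $t$-element set alternate,
then the family has at most $2t$ members.
\end{observation}

Let $\prec$ be a linear order of $V$.
The \textit{convex set of $\prec$} is the labeled point set that puts the $i$th label at the point $(i, i^2)$.
Two disjoint edges cross on this set if and only if they alternate.
An \textit{arc} is a non-empty set of consecutive labels.
If $V$ is a product and $\prec$ is lexicographic,
then the labels with given values of the first few coordinates form an arc.

\begin{proposition}\label{thm:convex}
Let $M$ be plane on the convex set of $\prec$, and let $V$ be partitioned into $t$ arcs.
\begin{enumerate}
\item At most $2t$ unordered pairs of distinct arcs are joined by an edge of $M$.
\item Let $pp'$ and $rr'$ be edges of $M$, where $p, r$ lie in one arc and $p', r'$ lie in another arc.
If $p \prec r$, then $r' \prec p'$.
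\end{enumerate}
\end{proposition}

\begin{proof}
The arcs are linearly ordered.
If two joined pairs of arcs alternate, then so do the edges that join them.
Hence the first statement follows from Observation~\ref{thm:outerplanar}.

In the second statement, $p' \neq r'$ since $M$ is a matching.
If $p' \prec r'$, then either $p \prec r \prec p' \prec r'$ or $p' \prec r' \prec p \prec r$.
In both cases the edges cross.
\end{proof}

\subsection{Towers}\label{sec:tower}

Let $U_0, U_1, \dots, U_m$ be non-empty finite linearly ordered sets, and let $V = U_0 \times U_1 \times \dots \times U_m$.
The \textit{level} of an edge is the least $i$ such that its ends differ in the coordinate $U_i$.
An edge of level $i$ has ends of the form $(\pi, u, a)$ and $(\pi, u', a')$,
where $\pi \in U_0 \times \dots \times U_{i-1}$,
the elements $u, u' \in U_i$ are distinct,
and $a, a' \in U_{i+1} \times \dots \times U_m$.
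We call $\pi$ the \textit{prefix} and $\{u, u'\}$ the \textit{trace} of the edge.

\medskip

\noindent\textbf{Definition.}
A labeled point set on $V$ is a \textit{tower} over $U_0, \dots, U_m$
if any two edges with the same level and the same prefix $\pi$ satisfy the following conditions.
\begin{enumerate}
\item[(T1)] If their traces alternate, then the edges cross.
\item[(T2)] If one edge joins $(\pi,u,a)$ to $(\pi,u',a')$, the other joins $(\pi,u,b)$ to $(\pi,u',b')$,
and we have $a \prec b$ and $b' \prec a'$, then the edges cross.
\end{enumerate}

Notice that (T2) forbids the very position that Proposition~\ref{thm:convex}~(2) requires.

\begin{proposition}\label{thm:tower}
For any $U_0, \dots, U_m$ there exists a tower over $U_0, \dots, U_m$.
\end{proposition}

\begin{proof}
We construct, by induction on $m$, a tower in which the ordinates of the points increase strictly
in the lexicographic order of the labels.
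Identify $U_0$ with $[t]$.
For $m=0$, we take the convex set of $U_0$; it satisfies (T1), and (T2) is void.

For $m \geq 1$, let $a \mapsto (\xi(a), \eta(a))$ be such a tower over $U_1, \dots, U_m$.
For a small $\delta > 0$, set
\[ T(u, a) = \bigl( u + \delta^2 \xi(a), \ u^2 + \delta \, \eta(a) \bigr). \]
The points with a given $u$ form the \textit{cluster} of $u$.
Each cluster is a non-degenerate affine image of the smaller tower, and it shrinks to $(u,u^2)$ as $\delta \to 0$.
We impose finitely many conditions on $\delta$, each of which holds once $\delta$ is small enough.
The first one is that the ordinates of $T$ increase in the lexicographic order.

Let $a \prec b$, $u' \neq u$, and let $c$ be arbitrary. Then
\[ \det \bigl( T(u,b) - T(u,a), \ T(u',c) - T(u,a) \bigr) = - \delta \, (\eta(b) - \eta(a)) \, (u'-u) + O(\delta^2), \]
and $\eta(b) > \eta(a)$. Thus, for small $\delta$, we have the following property.
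\begin{enumerate}
\item[$(*)$] The line directed from $T(u,a)$ to $T(u,b)$, where $a \prec b$,
has the cluster of $u'$ strictly on its right if $u' > u$, and strictly on its left if $u' < u$.
\end{enumerate}
No three points of $T$ are collinear:
for three points of one cluster this holds by induction,
for points of two clusters by~$(*)$,
and for points of three clusters because no three points of a parabola are collinear.

Two edges of the same level $i \geq 1$ with the same prefix lie in one cluster.
They satisfy (T1) and (T2) by induction.
It remains to consider edges of level $0$.
If their traces alternate, then they converge to two crossing chords of the parabola, and so they cross for small $\delta$.
This proves (T1).

In (T2), we can assume that $u < u'$;
otherwise we exchange the two edges and also the two ends of each edge.
Let $p = T(u,a)$, $r = T(u,b)$, $p' = T(u',a')$ and $r' = T(u',b')$.
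By~$(*)$, the points $p$ and $r$ are on the left of the line directed from $r'$ to $p'$,
and the points $p'$ and $r'$ are on the left of the line directed from $r$ to $p$.
Therefore the quadrilateral $p \, r' p' r$ turns left at each of its four vertices, and it is convex.
Its diagonals are $pp'$ and $rr'$, and hence they cross.
\end{proof}

\section{The construction}\label{sec:construction}

\subsection{The labels and the point sets}\label{sec:sets}

Fix $\ell \geq 2$.
The construction depends on a positive integer $q$ and on a sequence of positive integers $a_0, a_1, \dots, a_k$, where $k \geq 0$.
Define $N_{-1} = 1$ and, for $0 \leq i \leq k$,
\begin{equation}\label{eq:sizes}
b_i = N_{i-1}, \qquad N_i = N_{i-1} \, a_i \, b_i, \qquad H_i = b_{i+1} b_{i+2} \cdots b_k.
\end{equation}
In particular, $b_0 = 1$ and $H_k = 1$.
Let
\[ U_i = [a_i] \times [b_i] \ \text{ for } 0 \leq i \leq k, \qquad U_{k+j} = [q] \ \text{ for } 1 \leq j \leq \ell-2, \]
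and let $V = U_0 \times \dots \times U_{k+\ell-2}$.
We denote the coordinates of a label by
\begin{equation}\label{eq:order_tower}
z_0, y_0, \ \ z_1, y_1, \ \ \dots, \ \ z_k, y_k, \ \ w_1, \dots, w_{\ell-2},
\end{equation}
where $z_i \in [a_i]$, $y_i \in [b_i]$ and $w_j \in [q]$.
The set $U_i$ is ordered first by $z_i$ and then by $y_i$.
Notice that $|U_0 \times \dots \times U_i| = N_i$ for $i \leq k$, and that $|V| = N_k \, q^{\ell-2}$.

\medskip

\noindent\textbf{Definition.}
The labeled point sets $T, C_0, C_1, \dots, C_{\ell-2}$ on $V$ are as follows.
\begin{enumerate}
\item $T$ is a tower over $U_0, \dots, U_{k+\ell-2}$.
\item $C_0$ is the convex set of the lexicographic order in which the coordinates are read in the sequence
\begin{equation}\label{eq:order_convex}
y_k, y_{k-1}, \dots, y_0, \ \ z_0, z_1, \dots, z_k, \ \ w_1, \dots, w_{\ell-2}.
\end{equation}
\item For $1 \leq j \leq \ell-2$, $C_j$ is the convex set of the lexicographic order in which $w_j$ is read first,
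and the other coordinates follow as in~\eqref{eq:order_tower}.
\end{enumerate}

These are $\ell$ sets, and $\ell-1$ of them are convex.
\textit{For the rest of this section, $M$ is a matching compatible with them.}
Levels, prefixes and traces refer to $T$.
The levels $0, \dots, k$ will be called \textit{mixed}, and the remaining levels \textit{simple}.
We bound the number of edges of $M$ separately for each level, using $T$ and one of the convex sets.

\subsection{Edges of a simple level}\label{sec:simple}

\begin{proposition}\label{thm:simple}
For $1 \leq j \leq \ell-2$, $M$ has at most $2q$ edges of level $k+j$.
\end{proposition}

\begin{proof}
Partition $C_j$ into $q$ arcs according to the value of $w_j$.
An edge of level $k+j$ joins two distinct arcs.
By Proposition~\ref{thm:convex}~(1), it suffices to show that no two such edges of $M$ join the same pair of arcs.

Assume that $M$ has such edges $pp'$ and $rr'$, where
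\[ p = (\pi, u, a), \quad p' = (\pi, u', a'), \quad r = (\rho, u, b), \quad r' = (\rho, u', b'), \]
and $u \neq u'$ are the values of $w_j$.
We can assume that $p \prec r$ in $C_j$.
Then $r' \prec p'$ by Proposition~\ref{thm:convex}~(2).
Inside an arc of $C_j$, labels are compared first by the coordinates that precede $w_j$ in~\eqref{eq:order_tower},
and then by those that follow it.
Thus $\pi \preceq \rho$ and $\rho \preceq \pi$, that is, $\pi = \rho$.
It follows that $a \prec b$ and $b' \prec a'$.
By (T2), the two edges cross on $T$, which is a contradiction.
\end{proof}

\subsection{Edges of a mixed level}\label{sec:mixed}

Fix $i$, $0 \leq i \leq k$.
We divide the coordinates of a label into four parts:
\begin{itemize}
\item the \textit{head} $h = (y_k, \dots, y_{i+1})$, which takes $H_i$ values;
\item the prefix $\pi = (z_0, y_0, \dots, z_{i-1}, y_{i-1})$, which takes $N_{i-1} = b_i$ values;
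\item the pair $(z_i, y_i)$;
\item the \textit{tail} $\tau = (z_{i+1}, \dots, z_k, w_1, \dots, w_{\ell-2})$.
\end{itemize}
For a label $p$, let $\sigma(p)$ consist of the first three parts.
The \textit{signature} of an edge $pp'$ of level $i$ is the unordered pair $\{\sigma(p), \sigma(p')\}$.
Its two members are distinct, since they differ in $(z_i, y_i)$.

\begin{proposition}\label{thm:signature}
Distinct edges of $M$ of level $i$ have distinct signatures.
\end{proposition}

\begin{proof}
Assume that $pp'$ and $rr'$ are distinct edges of $M$ of level $i$
such that $\sigma(p) = \sigma(r)$ and $\sigma(p') = \sigma(r')$.
Since $p \neq r$, we can assume that $\tau(p) \prec \tau(r)$.

The coordinates of the tail are the last ones in~\eqref{eq:order_convex}.
Hence the labels with a given value of $\sigma$ form an arc of $C_0$, which is ordered by $\tau$.
Proposition~\ref{thm:convex}~(2) gives $\tau(r') \prec \tau(p')$.

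Now consider the edges on $T$.
They have the same prefix, $p$ and $r$ agree in $U_i$, and so do $p'$ and $r'$.
The coordinates that follow $U_i$ in~\eqref{eq:order_tower} are those of the head and of the tail.
Since $p$ and $r$ have the same head, the lexicographic order on $U_{i+1} \times \dots \times U_{k+\ell-2}$
compares them exactly as their tails are compared.
The same is true for $p'$ and $r'$.
Thus (T2) applies, and the edges cross on $T$, a contradiction.
\end{proof}

\begin{proposition}\label{thm:mixed}
$M$ has at most $14 \, a_i b_i H_i$ edges of level $i$.
\end{proposition}

\begin{proof}
By Proposition~\ref{thm:signature}, it suffices to count the signatures of these edges.
We distinguish two kinds of edges.

\smallskip

\noindent\textbf{\boldmath Case 1. The ends of the edge differ in $y_i$.}
Partition $C_0$ into $b_i H_i$ arcs according to the value of $(h, y_i)$.
Each edge of this kind joins two distinct arcs.
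By Proposition~\ref{thm:convex}~(1), at most $2 b_i H_i$ pairs of arcs are joined.

Fix such a pair $A, A'$.
Let $p_1 p'_1, \dots, p_s p'_s$ be the edges of $M$ of level $i$ between them,
listed so that $p_1 \prec \dots \prec p_s$ in $A$.
By Proposition~\ref{thm:convex}~(2), we have $p'_s \prec \dots \prec p'_1$ in $A'$.
Inside an arc, the labels are compared first by
\[ \tilde{\pi} = (y_{i-1}, \dots, y_0, z_0, \dots, z_{i-1}), \]
then by $z_i$, and then by the tail.
Here $\tilde\pi$ is just the prefix with its coordinates rearranged, so $\tilde\pi(p_j) = \tilde\pi(p'_j)$ for each $j$.
As $j$ grows, $\tilde\pi(p_j)$ is non-decreasing and $\tilde\pi(p'_j)$ is non-increasing.
Therefore all $s$ edges have the same prefix.

It follows that $z_i(p_j)$ is non-decreasing and $z_i(p'_j)$ is non-increasing in $j$.
Whenever one of them changes, the difference $z_i(p_j) - z_i(p'_j)$ increases.
This difference lies between $1-a_i$ and $a_i-1$,
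and so the pair $(z_i(p_j), z_i(p'_j))$ takes fewer than $2a_i$ values.
Together with $A$, $A'$ and the common prefix, this pair determines the signature.
Thus, the edges of Case~1 have at most $4 \, a_i b_i H_i$ signatures.

\smallskip

\noindent\textbf{\boldmath Case 2. The ends of the edge agree in $y_i$.}
The trace of such an edge $pp'$ is $\{(z,y), (z',y)\}$, where $z \neq z'$.
Let $p$ be the end with the smaller value of $z_i$.
The signature is determined by the prefix, the trace, and the ordered pair $(h(p), h(p'))$.
The prefix has at most $b_i$ values.

Fix the prefix.
By (T1), no two of the traces that occur with this prefix alternate in $U_i$.
If $z < z'$ and $y < \hat{y}$, then
\[ (z,y) \prec (z,\hat{y}) \prec (z',y) \prec (z',\hat{y}), \]
so each pair $\{z,z'\}$ occurs with at most one value of $y$.
Moreover, if two pairs $\{z,z'\}$ alternate in $[a_i]$, then the corresponding traces alternate in $U_i$.
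By Observation~\ref{thm:outerplanar}, at most $2a_i$ traces occur.

Finally, partition $C_0$ into $H_i$ arcs according to the head.
There are at most $H_i$ ordered pairs $(h(p), h(p'))$ with equal members.
By Proposition~\ref{thm:convex}~(1), at most $4H_i$ ordered pairs with distinct members occur in $M$.
Thus, the edges of Case~2 have at most $b_i \cdot 2a_i \cdot 5H_i = 10 \, a_i b_i H_i$ signatures.
\end{proof}

Adding the bounds from Propositions~\ref{thm:simple} and~\ref{thm:mixed} over all levels, we obtain the following.

\begin{corollary}\label{thm:total}
The sets $T, C_0, \dots, C_{\ell-2}$ have $N_k \, q^{\ell-2}$ labels,
and each matching compatible with them has size at most $14 \, W_k + 2(\ell-2)q$, where
\[ W_k = \sum_{i=0}^{k} a_i \, b_i b_{i+1} \cdots b_k. \]
\end{corollary}

\section{The choice of the parameters}\label{sec:parameters}

\subsection{The mixed levels}\label{sec:golden}

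We look for a sequence $a_0, \dots, a_k$ for which $N_k$ is large and $W_k$ is small.
We have $N_0 = W_0 = a_0$.
By~\eqref{eq:sizes}, appending a term $a_k$ to a sequence $a_0, \dots, a_{k-1}$ gives
\begin{equation}\label{eq:recursion}
N_k = a_k \, N_{k-1}^2, \qquad W_k = N_{k-1} \, (W_{k-1} + a_k).
\end{equation}
The natural choice is to take $a_k$ of the same order of magnitude as $W_{k-1}$.
For example, the sequence $a, a, a^2, a^5$ gives the following values.

\medskip

\begin{center}
\begin{tabular}{c|cccc}
$k$ & $0$ & $1$ & $2$ & $3$ \\ \hline
$N_k$ & $a$ & $a^3$ & $a^8$ & $a^{21}$ \\
$W_k$ & $a$ & $2a^2$ & $3a^5$ & $4a^{13}$
\end{tabular}
\end{center}

\medskip

The exponents are Fibonacci numbers, and their ratios $1, \frac23, \frac58, \frac{13}{21}, \dots$ tend to $1/\varphi$.
In the next proposition we attain the limit and also control the constant factor.
Denote $\theta = 1/\varphi \approx 0.618$.
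Since $\theta^2 + \theta = 1$, we have $\theta(2+\theta) = 1+\theta$.

\begin{proposition}\label{thm:golden}
For each real $x \geq 1$, there is a sequence $a_0, \dots, a_k$ such that
$x \leq N_k \leq 2x$ and $W_k \leq 15 \, N_k^{\theta}$.
\end{proposition}

\begin{proof}
We use induction on $\lceil x \rceil$.
If $x \leq 25$, take $k=0$ and $a_0 = \lceil x \rceil$.
Then $W_0 = N_0 \leq 5 N_0^{\theta}$, because $N_0 \leq 25$ and $\theta > 1/2$.

Let $x > 25$, and define $x'$ by $(2x')^{2+\theta} = x/4$.
Since $4 \cdot 2^{2+\theta} < 25$, we have $x' \geq 1$; also, $x' \leq x/8$.
By induction, there is a sequence $a_0, \dots, a_{k-1}$ such that $N = N_{k-1}$ and $W = W_{k-1}$ satisfy
$x' \leq N \leq 2x'$ and $W \leq 15 N^{\theta}$.
Append the term $a_k = \lceil x/N^2 \rceil$.
From $N^{2+\theta} \leq x/4$ we obtain $x/N^2 \geq 4N^{\theta} \geq 1$.
Therefore $N_k = a_k N^2$ lies between $x$ and $2x$.

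Let $\lambda = a_k / N^{\theta}$, so that $N_k = \lambda N^{2+\theta}$. Then
\[ 4 \ \leq \ \lambda \ \leq \ \frac{2x}{(x')^{2+\theta}} \ = \ 8 \cdot 2^{2+\theta} \ < \ 50. \]
In this range, $15(\lambda^{\theta} - 1) \geq 15(\sqrt{\lambda} - 1) \geq \frac{15}{2}\sqrt{\lambda} \geq \lambda$.
Hence, by~\eqref{eq:recursion},
\[ W_k \ \leq \ (15 + \lambda) \, N^{1+\theta} \ \leq \ 15 \, \lambda^{\theta} N^{\theta(2+\theta)} \ = \ 15 \, N_k^{\theta}. \qedhere \]
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu = n^{1/(\ell-2+\varphi)}$, and notice that $\mu \geq 1$.
Take $q = \lceil \mu \rceil \leq 2\mu$,
and take the sequence from Proposition~\ref{thm:golden} for $x = \mu^{\varphi}$.
The number of labels is
\[ N_k \, q^{\ell-2} \ \geq \ \mu^{\varphi+\ell-2} \ = \ n. \]
Moreover, $W_k \leq 15 (2x)^{\theta} = 15 \cdot 2^{\theta} \mu \leq 24 \mu$.
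By Corollary~\ref{thm:total}, each compatible matching has size at most
\[ 14 \cdot 24 \mu + 4(\ell-2)\mu \ = \ (4\ell + 328) \, \mu. \]
Finally, restrict all $\ell$ sets to the same $n$ labels.
The convex sets remain convex,
and a matching compatible with the restricted sets is also compatible with the original ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
By~\eqref{eq:known} and Theorem~\ref{thm:main}, for $n \geq 3$ we have
\[ \frac{\log n - \log 3}{\ell} - \log 2 \ \leq \ \log \cm_\ell(n) \ \leq \ \frac{\log n}{\ell-2+\varphi} + \log(4\ell+328). \]
Under the assumptions of the theorem, both bounds are $(1+o(1)) \frac{\log n}{\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
Let $\ell = \lceil 1/\varepsilon \rceil \geq 2$.
Since $1/(\ell-1) > \varepsilon$, the lower bound in~\eqref{eq:known} gives $\cm_{\ell-1}(n) > n^{\varepsilon}$ for large $n$.
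Thus $L(n,\varepsilon) \geq \ell$.
Since $\ell-1+\varphi > 1/\varepsilon$, Theorem~\ref{thm:main} gives $\cm_{\ell+1}(n) \leq n^{\varepsilon}$ for large $n$.
This proves the first statement.

If the fractional part of $1/\varepsilon$ lies strictly between $0$ and $\varphi-1$,
then $1/\varepsilon < \ell-2+\varphi$.
In this case Theorem~\ref{thm:main} already gives $\cm_{\ell}(n) \leq n^{\varepsilon}$ for large $n$.
\end{proof}

\section{Further results, concluding remarks, and open problems}\label{sec:conc}

\subsection{Graphs of bounded degree}

Call a graph on $V$ \textit{compatible} if its straight-line drawing is non-crossing on each of the given sets.
A spanning star is always compatible, so a small upper bound on the number of edges is possible only if the degrees are restricted.
By greedy coloring, the edges of a graph of maximum degree $\Delta$ can be partitioned into at most $2\Delta$ matchings.
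This yields the following consequence, which applies in particular to paths and cycles.

\begin{corollary}
Each graph of maximum degree $\Delta$ that is compatible with the point sets of Theorem~\ref{thm:main}
has $O(\Delta \, \ell \, n^{1/(\ell-2+\varphi)})$ edges.
\end{corollary}

\subsection{Summary and open problems}

The size of a compatible matching that can be guaranteed for $\ell$ labeled point sets
has an exponent between $1/\ell$ and $1/(\ell-2+\varphi)$.
In particular, the exponent $2/(\ell+1)$ given by random labelings is not the correct one for any $\ell \geq 2$,
and the exponent $1/\ell$ is correct up to a factor $1+O(1/\ell)$.
The following questions remain open.

\begin{enumerate}
\item \textbf{A fixed number of sets.}
What is the exact exponent for a given $\ell$?
For two sets it lies between $1/2$ and $1/\varphi$.
We do not know whether the lower bound in~\eqref{eq:known} can be improved by a power of $n$ for some $\ell \geq 2$.

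\item \textbf{Convex sets.}
Every step of our upper bound rests on the conflict between (T2) and Proposition~\ref{thm:convex}~(2),
and this conflict disappears when the tower is replaced by a convex set with the same order.
If all $\ell$ sets are required to be in convex position,
is the exponent asymptotic to $1/\ell$, to $2/\ell$, or to something in between?
\end{enumerate}

\begin{thebibliography}{00}

\bibitem{compatible}
O.~Aichholzer, A.~Arroyo, Z.~Mas\'arov\'a, I.~Parada, D.~Perz, A.~Pilz, J.~Tkadlec, and B.~Vogtenhuber.
On compatible matchings.
\textit{J.\ Graph Algorithms Appl.}, 26:2 (2022), 225--240; arXiv:2101.03928.

\bibitem{towards}
O.~Aichholzer, F.~Aurenhammer, F.~Hurtado, and H.~Krasser.
Towards compatible triangulations.
\textit{Theoret.\ Comput.\ Sci.}, 296 (2003), 3--13.

\bibitem{geometric}
O.~Aichholzer, S.~Bereg, A.~Dumitrescu, et al.
Compatible geometric matchings.
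\textit{Comput.\ Geom.}, 42 (2009), 617--626.

\bibitem{crossing}
O.~Aichholzer, J.~Kyn\v{c}l, M.~Scheucher, B.~Vogtenhuber, and P.~Valtr.
On crossing-families in planar point sets.
\textit{Comput.\ Geom.}, 107 (2022); arXiv:2109.10705.

\bibitem{aronov}
B.~Aronov, R.~Seidel, and D.~Souvaine.
On compatible triangulations of simple polygons.
\textit{Comput.\ Geom.}, 3 (1993), 27--35.

\bibitem{beame}
P.~Beame, E.~Blais, and D.-T.~Huynh-Ngoc.
Longest common subsequences in sets of permutations.
\textit{Manuscript}, 2009; arXiv:0904.1615.

\bibitem{es1}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\textit{Compositio Math.}, 2 (1935), 463--470.

\bibitem{es2}
P.~Erd\H{o}s and G.~Szekeres.
On some extremum problems in elementary geometry.
\textit{Ann.\ Univ.\ Sci.\ Budapest.\ E\"otv\"os Sect.\ Math.}, 3--4 (1960/61), 53--62.

\bibitem{hui}
P.~Hui and M.~Schaefer.
Paired pointset traversal.
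Proceedings of the 15th International Symposium on Algorithms and Computation (2004), 534--544.

\bibitem{pach}
J.~Pach, F.~Shahrokhi, and M.~Szegedy.
Applications of the crossing number.
\textit{Algorithmica}, 16 (1996), 111--117.

\bibitem{saalfeld}
A.~Saalfeld.
Joint triangulations and triangulation maps.
Proceedings of the 3rd Annual Symposium on Computational Geometry (1987), 195--204.

\end{thebibliography}
\end{document}
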